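\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\T}{^{\mathsf{T}}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\lmax}{\lambda_{\max}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{\bf Optimal Coresets For Constrained Least-Squares Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how many reweighted data points are needed to solve a constrained least-squares
problem of rank $k$ to within a factor $1+\epsilon$. We give deterministic constructions
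whose sizes do not depend on the number of responses. To leading order, $16k/\epsilon^2$
points serve all constraints at once and $4k/\epsilon^2$ serve any one given constraint.
For convex constraints these sizes drop to $4k/\epsilon$ and $k/\epsilon$. All four leading
constants are optimal: the first three already for a single response, whenever the size is
$o(k^2)$, and the last for many responses. Our lower bound also shows that the
Batson--Spielman--Srivastava bound is asymptotically exact for general vectors.
\end{abstract}

\section{Introduction}

A coreset for a regression problem is a small reweighted subset of the data whose best fit
is nearly optimal for the whole data set. Boutsidis, Drineas and Magdon-Ismail~\cite{BDM13}
proved that every single-response least-squares problem of rank $k$, under arbitrary
constraints, has a $(1+\epsilon)$-coreset of size $O(k/\epsilon^2)$. With $\omega$ responses
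their bound becomes $O(k\omega/\epsilon^2)$. They asked for the minimum size of a coreset,
and conjectured a lower bound of $\Omega(k/\epsilon)$.

The answer depends on whether the constraints are convex, and on whether the coreset may
depend on them. We treat all four cases. Our constructions remove the dependence on $\omega$
at no cost in the constant, and save a factor of $1/\epsilon$ under convex constraints. Our
lower bounds show that without convexity the right order is $k/\epsilon^2$, and they match
the leading constants of the constructions.

\subsection{Problem Setup}

Let $A\in\R^{n\times d}$ have rank $k\ge1$ and let $B\in\R^{n\times\omega}$. Simple regression
is the case $\omega=1$. We write $\norm{\cdot}$ and $\ip{\cdot}{\cdot}$ for the Euclidean or
Frobenius norm and inner product. For $w\in\R^n$, let $W=\diag(w)$,
$\ip{Z}{Z'}_w=\tr(Z\T WZ')$ and $\norm{Z}_w^2=\ip{Z}{Z}_w$. The full and weighted errors are
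\[
f(X)=\norm{AX-B}^2,\qquad f_w(X)=\norm{AX-B}_w^2 .
\]
A \emph{domain} is a nonempty set $\cD\subseteq\R^{d\times\omega}$ such that
$\{AX:X\in\cD\}$ is closed. This guarantees that $f$ has a minimizer $X_{opt}$ on $\cD$.

A \emph{coreset of size $r$} is a vector $w\ge0$ with at most $r$ nonzero entries. It
\emph{achieves ratio $\rho$ on $\cD$} if $f_w$ attains its minimum on $\cD$ and every minimizer
$\tilde X$ satisfies $f(\tilde X)\le\rho f(X_{opt})$. A \emph{universal} coreset depends only on
$A$ and $B$, and has to achieve its ratio on all domains (or all convex domains)
simultaneously. A \emph{tailored} coreset is built for one given domain.

\subsection{Our contributions}

Table~\ref{tab} defines the four cases and the ratios $\rho_1,\dots,\rho_4$ that we achieve.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|l|l|c|c|c|}
\hline
$j$&Domain&Coreset&Ratio $\rho_j(\gamma)$&Size&Optimal for\\
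\hline\hline
1&arbitrary&universal&$(1+\sqrt\gamma)^2/(1-\sqrt\gamma)^2$&$16k/\epsilon^2$&every $\omega$\\
2&arbitrary&tailored&$1/(1-\sqrt\gamma)^2$&$4k/\epsilon^2$&every $\omega$\\
3&convex&universal&$1+4\gamma/(1-\gamma)^2$&$4k/\epsilon$&every $\omega$\\
4&convex&tailored&$1+\gamma/(1-\gamma)^2$&$k/\epsilon$&large $\omega$\\
\hline
\end{tabular}
\caption{Ratios achieved with $r>k$ data points, where $\gamma=k/r$, for any number $\omega$ of
responses (Theorem~\ref{thm:main}). The size is the leading term, as $\epsilon\to0$, of the $r$
that gives ratio $1+\epsilon$. Optimality is proved in Theorem~\ref{thm:lower} for rows 1--3,
when the size is $o(k^2)$, and in Theorem~\ref{thm:lower4} for row 4.}
\label{tab}
\end{table}

\subsubsection{Arbitrary Constraints (Section~\ref{sec:upper})}

Theorem~1 of~\cite{BDM13} gives the ratio $\rho_1((k+1)/r)$ for $\omega=1$, using the sparsifier
of Batson, Spielman and Srivastava~\cite{BSS}. For $\omega=1$, the ratios $\rho_1(k/r)$ and
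$\rho_2(k/r)$ can be deduced from the recent sparsifier of Chkifa, Dolbeault, Krieg and
Ullrich~\cite{CDKU}, which refines~\cite{BDM14,CD}. For many responses, sizes independent of
$\omega$ are available with unspecified constants or logarithmic factors~\cite{CNW,WY}. What is
new in rows 1 and 2 is that exactly the same ratios hold for every $\omega$, and that they are
optimal. Our tool is a real-rooted polynomial of degree at most $k+1$ that controls a quadratic
form in $k\omega+1$ variables.

\subsubsection{Convex Constraints (Section~\ref{sec:upper})}

One coreset of size $\lceil 4k/\epsilon+2k\rceil$ achieves ratio $1+\epsilon$ on all convex
domains at once. This covers non-negative least squares and every radius of an $\ell_1$
constraint. For $\omega=1$ the running time is that of~\cite{BDM13}. For a given convex domain,
$\lceil k/\epsilon+2k\rceil$ points are enough.

Size $O(k/\epsilon)$ was known for unconstrained regression, by the randomized method of Chen and
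Price~\cite{CP}, and for multiple-response ridge regression, by the deterministic method of Kacham
and Woodruff~\cite{KW}. It is also known that the excess error of unconstrained sketched
regression is quadratic in the distortion of the sketch; see~\cite[Theorem~C.2]{Epp}. We allow any
convex constraint and obtain the optimal constants. In particular, it is conjectured
in~\cite[Section~4]{BDM13} that the lower bound $1+k/r$ for unconstrained multiple-response
regression can be attained. Our ratio $1+kr/(r-k)^2$ attains it with the leading constant.

\subsubsection{Lower Bounds (Section~\ref{sec:lower})}

In rows 1--3, for every $\epsilon>0$, our coreset size is within a factor $1+o(1)$ of the minimum
whenever it is $o(k^2)$. For one response, $O(k^2)$ points reproduce $f$ exactly. So for
$\omega=1$, all $k$, and all $0<\epsilon\le1$, the minimum size is
\[
\Theta\big(\min\{k/\epsilon^2,\,k^2\}\big)\ \text{ in rows 1 and 2},\qquad
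\Theta\big(\min\{k/\epsilon,\,k^2\}\big)\ \text{ in row 3}.
\]
This answers the question of~\cite{BDM13} in the setting of its main theorem. The constraints are
essential here: with one response and no constraints, $2k$ points recover the optimum
exactly~\cite{HMSY}.

The bounds rest on Theorem~\ref{thm:spectral}, which shows that the condition number
$\rho_1(k/r)\approx1+4\sqrt{k/r}$ of~\cite{BSS} cannot be improved for general vectors in $\R^k$.
The closest earlier result that we know is the lower bound of Srivastava and Trevisan~\cite{ST} for
graphs, which is about $1+2\sqrt2\sqrt{k/r}$ in this notation. Our examples are random points on a
sphere, a model in which Pellegrino and Teixeira~\cite{PT} study $\ell_p$ sparsification for $p>2$.

\section{Constrained Linear Regression}\label{sec:upper}

\begin{theorem}\label{thm:main}
Let $A\in\R^{n\times d}$ have rank $k$, let $B\in\R^{n\times\omega}$, let $r>k$, and put $\gamma=k/r$.
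\begin{enumerate}
\item[(a)] A deterministic algorithm, given $A$ and $B$, constructs a coreset $w$ of size $r$ with
\begin{equation}\label{eq:strong}
(1-\sqrt\gamma)^2f(X)\le f_w(X)\le(1+\sqrt\gamma)^2f(X)\qquad\text{for all }X\in\R^{d\times\omega}.
\end{equation}
It achieves ratio $\rho_1(\gamma)$ on every domain and ratio $\rho_3(\gamma)$ on every convex domain.
The running time is $O(rnk(k+\omega))$, plus the time to find an orthonormal basis for the column
space of $A$.
\item[(b)] Given also a minimizer $X_{opt}$ of $f$ on a domain $\cD$, a deterministic polynomial-time
algorithm constructs a coreset of size $r$ that achieves ratio $\rho_2(\gamma)$ on $\cD$. If $\cD$ is
convex, the same statement holds with $\rho_4(\gamma)$.
\end{enumerate}
\end{theorem}

Running times count operations on real numbers. Part (b) takes $X_{opt}$ as input, so it compresses
a problem but does not help to solve it for the first time. Part (a) does both.

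The proof replaces characteristic polynomials of matrices by the following objects. A \emph{pencil}
of degree $\ell$ assigns to each $w\in\R^n$ a monic real-rooted polynomial $\chi_w(x)$ of degree
$\ell$, such that
\begin{enumerate}
\item[(P1)] $\chi_w$ is an affine function of each coordinate $w_i$;
\item[(P2)] $\chi_{w+y\one}(x)=\chi_w(x-y)$ for all $y\in\R$;
\item[(P3)] the sum of the roots of $\chi_w$ is nondecreasing in each $w_i$.
\end{enumerate}
We write $\lmin(w)$ and $\lmax(w)$ for the extreme roots of $\chi_w$. Let
$\cZ=\{AX-B:X\in\R^{d\times\omega}\}$ be the affine space of residuals. The first lemma is the reason
that $\omega$ does not appear in our bounds.

\begin{lemma}[Regression pencil]\label{lem:pencil}
Let $\tau_0\ge0$. If $\tau_0>0$, let $R\in\cZ$ have $\norm R=1$; if $\tau_0=0$, omit all terms
involving $R$. There is a pencil of degree $\ell\le k+1$ such that, for all $w\in\R^n$ and $Z\in\cZ$,
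\begin{equation}\label{eq:pencil}
\norm Z_w^2\ \ge\ \lmin(w)\norm Z^2+\tau_0\big(2\ip ZR-1\big).
\end{equation}
One root of $\chi_0$ is $-\tau_0$ and the others are nonnegative. If $\tau_0=0$, then $\chi_0=x^\ell$
and also $\norm Z_w^2\le\lmax(w)\norm Z^2$.
\end{lemma}

The other two lemmas sparsify an arbitrary pencil.

\begin{lemma}[Two-sided sparsification]\label{lem:two}
Consider a pencil of degree $\ell\le k+1$ with $\chi_0=x^\ell$. Let $r>k$ and $s=\sqrt{k/r}$. We can
construct $w\ge0$ with at most $r$ nonzero entries such that
\[
\lmin(w)\ge r(1-s),\qquad \lmax(w)\le r(1+s)^2/(1-s).
\]
\end{lemma}

\begin{lemma}[One-sided sparsification with an outlier]\label{lem:one}
Let $r>k$, $\gamma=k/r$ and $0<\tau<1-\gamma$. Consider a pencil of degree $\ell\le k+1$ in which the
smallest root of $\chi_0$ is at least $-\tau$ and the other roots are nonnegative. Let
$c_1,\dots,c_n\ge0$ sum to one. We can construct $w\ge0$ with at most $r$ nonzero entries such that
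\[
\sum_ic_iw_i\le1,\qquad \lmin(w)>\mu:=\frac{\tau(1-\gamma-\tau)}{\tau+\gamma}.
\]
\end{lemma}

\begin{framed}
\noindent\textbf{Algorithm 1: Deterministic coresets for constrained regression.}

\noindent\textbf{Input:} $A$, $B$ and $r>k$; for a tailored coreset, also $X_{opt}$.

\noindent\textbf{Output:} a coreset $w$ of size $r$.
\begin{enumerate}
\item For a universal coreset, or if $f(X_{opt})=0$: apply Lemma~\ref{lem:two} to the pencil with
$\tau_0=0$, and return the weights multiplied by $(1-\sqrt\gamma)/r$.
\item Otherwise, scale $A$ and $B$ so that $R=AX_{opt}-B$ has norm one. Let $c_i$ be the squared norm
of the $i$th row of $R$.
\item For ratio $\rho_2$, set $\tau_0=0$ and $\tau=\sqrt\gamma-\gamma$. For ratio $\rho_4$, set
$\tau_0=\tau=(1-\gamma)/2$.
\item Return the weights that Lemma~\ref{lem:one} gives for the pencil with parameters $\tau_0$ and $R$.
\end{enumerate}
\end{framed}

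\begin{proof}[Proof of Theorem~\ref{thm:main}]
In every case $\lmin(w)>0$, so by~\eqref{eq:pencil} the weighted error is coercive on $\cZ$ and $f_w$
has a minimizer on $\cD$. Let $\tilde X$ be any minimizer, and put $Z=A\tilde X-B$ and $R=AX_{opt}-B$.
Then $\norm Z_w^2\le\norm R_w^2$. If $\cD$ is convex, differentiating $f_w$ and $f$ along the segment
between $\tilde X$ and $X_{opt}$ also gives
\begin{equation}\label{eq:opt}
\ip{Z}{R-Z}_w\ge0,\qquad \ip{R}{Z-R}\ge0.
\end{equation}

\emph{Ratio $\rho_1$.} Lemmas~\ref{lem:pencil} and~\ref{lem:two} give~\eqref{eq:strong}. With
$\lambda=(1-\sqrt\gamma)^2$ and $\Lambda=(1+\sqrt\gamma)^2$, we get
$\lambda\norm Z^2\le\norm Z_w^2\le\norm R_w^2\le\Lambda\norm R^2$.

\emph{Ratio $\rho_3$.} We follow the classical proof of Kantorovich's inequality. By homogeneity and
continuity, the bounds in~\eqref{eq:strong} extend from $\cZ$ to its linear span. On that span,
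$\ip\cdot\cdot_w$ is therefore represented by a self-adjoint operator $\cH$ with spectrum in
$[\lambda,\Lambda]$. Using $(\cH-\lambda)(\Lambda-\cH)\succeq0$ and then~\eqref{eq:opt},
\[
2\sqrt{\lambda\Lambda}\,\norm{\cH Z}\norm Z\le\norm{\cH Z}^2+\lambda\Lambda\norm Z^2
\le(\lambda+\Lambda)\ip{\cH Z}{Z}\le(\lambda+\Lambda)\norm{\cH Z}\norm R.
\]
Hence $\norm Z\le\frac{1+\gamma}{1-\gamma}\norm R$, and $\big(\frac{1+\gamma}{1-\gamma}\big)^2=\rho_3(\gamma)$.

In part (b) we may assume $R\ne0$, since otherwise the coreset of part (a) gives $Z=0$. After scaling,
$\norm R=1$ and $\norm R_w^2=\sum_ic_iw_i\le1$.

\emph{Ratio $\rho_2$.} Here $\tau_0=0$ and $\mu=(1-\sqrt\gamma)^2$, so
$\mu\norm Z^2\le\norm Z_w^2\le\norm R_w^2\le1$.

\emph{Ratio $\rho_4$.} Here $\tau_0=\tau=(1-\gamma)/2$ and $\mu=\tau\frac{1-\gamma}{1+\gamma}\le\tau$.
Consider the reflected residual $Z'=2Z-R$, which lies in $\cZ$. By~\eqref{eq:opt}, we have
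$a:=\ip ZR\ge1$ and $\norm{Z'}_w^2=\norm R_w^2-4\ip Z{R-Z}_w\le1$. Applying~\eqref{eq:pencil} to $Z'$,
\[
1\ \ge\ \mu\big(4\norm Z^2-4a+1\big)+\tau(4a-3)\ \ge\ \mu\big(4\norm Z^2-3\big)+\tau .
\]
Since $1-\tau-\mu=\gamma/(\tau+\gamma)$, this gives
\[
\norm Z^2\le1+\frac{1-\tau-\mu}{4\mu}=1+\frac{\gamma}{4\tau(1-\gamma-\tau)}=1+\frac{\gamma}{(1-\gamma)^2}.
\]
The running times are verified in Section~\ref{sec:sparse}.
\end{proof}

\subsection{The Regression Pencil (Lemma~\ref{lem:pencil})}

\begin{proof}[Proof of Lemma~\ref{lem:pencil}]
Let the columns of $U\in\R^{n\times k}$ be an orthonormal basis for the column space of $A$. Let $u_i\T$
be the $i$th row of $U$, and put $H=U\T WU$ and $N=(xI-H)^{-1}$.

\emph{Case 1: $UU\T B\neq B$.} Write $UU\T B-B=\beta E$ with $\beta>0$ and $\norm E=1$, and let $z_i\T$ be
the $i$th row of $E$. Then $U\T E=0$ and $\cZ=\{UY+\beta E:Y\in\R^{k\times\omega}\}$. If $\tau_0>0$, write
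$R=UY_0+\beta E$, so that $\norm{Y_0}^2=1-\beta^2$. Define
\[
G=U\T WE-\frac{\tau_0}{\beta}Y_0,\qquad c=\norm E_w^2+\tau_0\frac{1-2\beta^2}{\beta^2},\qquad
\chi_w(x)=\det(xI-H)\,\big(x-c-\tr(G\T NG)\big).
\]
For $Z=UY+\beta E$, expanding gives
\begin{equation}\label{eq:form}
\norm Z_w^2-\tau_0\big(2\ip ZR-1\big)=\tr(Y\T HY)+2\beta\ip YG+c\beta^2 .
\end{equation}
Pass to an orthonormal eigenbasis of $H$, with eigenvalues $h_1,\dots,h_k$. Let $g_j$ and $y_j$ be the
norms of the $j$th rows of $G$ and $Y$ in this basis. Then $\tr(G\T NG)=\sum_jg_j^2/(x-h_j)$, so $\chi_w$
is the characteristic polynomial of the symmetric matrix
\[
Q=\begin{bmatrix}\diag(h)&g\\ g\T&c\end{bmatrix}\in\R^{(k+1)\times(k+1)}.
\]
In particular it is monic and real-rooted. Since $|\ip YG|\le\sum_jy_jg_j$, the right side
of~\eqref{eq:form} lies between the values of the quadratic form of $Q$ at $(-y,\beta)$ and at $(y,\beta)$.
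Both vectors have squared norm $\norm Z^2$. This proves both inequalities of the lemma.

Increasing $w_i$ by $t$ adds $tu_iu_i\T$ to $H$, adds $tu_iz_i\T$ to $G$, and adds $t\norm{z_i}^2$ to $c$.
Let $q=u_i\T Nu_i$. The determinant is multiplied by $1-tq$. By the Sherman--Morrison formula, the second
factor of $\chi_w$ decreases by $t\norm{z_i+G\T Nu_i}^2/(1-tq)$. Thus, as rational functions of $x$,
\begin{equation}\label{eq:update}
\frac{\chi_{w+t\e_i}(x)}{\chi_w(x)}=1-t\left(u_i\T Nu_i+\frac{\norm{z_i+G\T Nu_i}^2}{x-c-\tr(G\T NG)}\right),
\end{equation}
which proves (P1). Adding $y\one$ to $w$ changes $(H,G,c)$ to $(H+yI,G,c+y)$, which proves (P2). The sum
of the roots is $\tr H+c$, which proves (P3). Finally, at $w=0$,
\[
\chi_0=x^{k-1}\big(x^2-cx-\norm G^2\big)=x^{k-1}(x+\tau_0)\Big(x-\tau_0\frac{1-\beta^2}{\beta^2}\Big).
\]

\emph{Case 2: $UU\T B=B$.} Now $\cZ=\{UY\}$, and if $\tau_0>0$ then $R=UY_0$ with $\norm{Y_0}=1$. Define
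\[
\chi_w(x)=\det(xI-H)\,\big(1+\tau_0\tr(Y_0\T NY_0)\big).
\]
This is the characteristic polynomial of $Q=\diag(h)-\tau_0gg\T$, where $g$ now lists the row norms of
$Y_0$ in the eigenbasis of $H$. Property (P1) again follows from the Sherman--Morrison formula, and (P2)
is immediate. The sum of the roots is $\tr H-\tau_0$, and $\chi_0=x^{k-1}(x+\tau_0)$. For $Z=UY$,
\[
\norm Z_w^2-\tau_0\big(2\ip ZR-1\big)\ge\norm Z_w^2-\tau_0\ip ZR^2\ge y\T Qy\ge\lmin(w)\norm Z^2 .
\]
If $\tau_0=0$, then $\norm Z_w^2=y\T Qy\le\lmax(w)\norm Z^2$.
\end{proof}

\subsection{Sparsification Algorithms (Lemmas~\ref{lem:two} and~\ref{lem:one})}\label{sec:sparse}

Lemma~\ref{lem:two} uses the barrier method of~\cite{BSS}, with the final step of~\cite{CD,CDKU} that saves
one dimension. Lemma~\ref{lem:one} uses the interlacing method of Marcus, Spielman and
Srivastava~\cite{MSS}. The idea of running such arguments on polynomials that are not determinants appears
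in the work of Br\"and\'en~\cite{Bra}. Both proofs rely on a classical fact.

\begin{lemma}\label{lem:rankone}
Let $P$ be monic of degree $\ell$, with real roots $\lambda_1\le\dots\le\lambda_\ell$. Let $\psi$ be a real
polynomial of degree less than $\ell$ whose coefficient of $x^{\ell-1}$ is nonnegative. If $P-t\psi$ is
real-rooted for every real $t$, then $\psi/P=\sum_jv_j^2/(x-\lambda_j)$ for some $v\in\R^\ell$. Hence
$P-t\psi$ is the characteristic polynomial of $\diag(\lambda)+tvv\T$, and its ordered roots are
nondecreasing in $t$.
\end{lemma}

\begin{proof}
Assume $\psi\ne0$. On the open upper half-plane, the nonconstant holomorphic function $\psi/P$ takes no
nonzero real value. Its image is open, so it takes no real value at all, and its imaginary part has
constant sign. Its poles are therefore simple, with residues of a common sign. The residues sum to the
coefficient of $x^{\ell-1}$ in $\psi$, so they are positive. The last sentence follows from the matrix
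determinant lemma.
\end{proof}

For a pencil and a fixed $w$, write $\chi_{w+t\e_i}=\chi_w-t\psi_i$, using (P1). By (P3),
Lemma~\ref{lem:rankone} applies to $\chi_w$ and $\psi_i$. Differentiating (P2) at $y=0$ gives
\begin{equation}\label{eq:sum}
\textstyle\sum_i\psi_i=\chi_w' .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
Let $\delta=(1+s)/(1-s)$. We maintain $w$ and an interval $(a,b)$ that contains the roots $\lambda_j$ of
$\chi_w$, such that
\[
\Phi_a:=\sum_j\frac1{\lambda_j-a}\le s,\qquad \Phi^b:=\sum_j\frac1{b-\lambda_j}\le\frac s\delta .
\]
We start from $w=0$, $a=-\ell/s$ and $b=\delta\ell/s$. Each step increases one weight and moves the barriers
to $a'=a+1$ and $b'=b+\delta$. Note that $\lambda_j\ge a+1/s>a'$.

Let $v_i\in\R^\ell$ be the vector that Lemma~\ref{lem:rankone} gives for $\psi_i$, chosen to have equal
entries at equal roots. Then~\eqref{eq:sum} shows that $\sum_iv_{ij}^2=1$ for every $j$. Define
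\[
L_i=\sum_jv_{ij}^2\left(\frac{(\lambda_j-a')^{-2}}{\Phi_{a'}-\Phi_a}-\frac1{\lambda_j-a'}\right),\qquad
U_i=\sum_jv_{ij}^2\left(\frac{(b'-\lambda_j)^{-2}}{\Phi^b-\Phi^{b'}}+\frac1{b'-\lambda_j}\right).
\]
Since $\Phi^b-\Phi^{b'}\ge\delta\sum_j(b'-\lambda_j)^{-2}$, we have $\sum_iU_i<(1+s)/\delta=1-s$.

Next put $p_j=1/(\lambda_j-a)$ and $q_j=1/(\lambda_j-a')$. Then $q_j-p_j=p_jq_j$, so
$\Delta:=\Phi_{a'}-\Phi_a=\sum_jp_jq_j$. By Cauchy--Schwarz and $\Phi_a\le1$, we have
$\Delta^2\le\sum_jp_jq_j^2=\sum_jq_j^2-\Delta$. Therefore
\[
\sum_iL_i=\frac{\sum_jq_j^2}{\Delta}-\Delta-\Phi_a\ge1-s .
\]
So some $i$ has $L_i>U_i\ge0$, and we increase $w_i$ by $t=1/L_i$. The new roots are the eigenvalues of
$\diag(\lambda)+tv_iv_i\T$. They exceed $a'$, and they are below $b'$ because
$t\sum_jv_{ij}^2/(b'-\lambda_j)\le tU_i<1$. By the Sherman--Morrison formula the new potentials are
\[
\Phi_{a'}-\frac{\sum_jv_{ij}^2(\lambda_j-a')^{-2}}{L_i+\sum_jv_{ij}^2(\lambda_j-a')^{-1}}=\Phi_a,\qquad
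\Phi^{b'}+\frac{\sum_jv_{ij}^2(b'-\lambda_j)^{-2}}{L_i-\sum_jv_{ij}^2(b'-\lambda_j)^{-1}}\le\Phi^b ,
\]
so the invariant is preserved. After $r$ steps, using $(\ell-1)/s\le k/s=rs$,
\[
\lmin(w)\ge a+\frac1s=r-\frac{\ell-1}s\ge r(1-s),\qquad
\lmax(w)\le b-\frac\delta s=\delta\Big(r+\frac{\ell-1}s\Big)\le\delta r(1+s).\qedhere
\]
\end{proof}

The potentials and the numbers $L_i,U_i$ are determined by the values and first derivatives of the
functions $\psi_i/\chi_w$ at $a,a',b,b'$. For the regression pencil with $\tau_0=0$, the function
$\psi_i/\chi_w$ is the bracket in~\eqref{eq:update}, or just its first term in Case 2. The eigenvalues of
$H$ lie between the extreme roots, so $N$ exists at these four points. One step thus takes
$O(nk(k+\omega))$ time, as required for Theorem~\ref{thm:main}(a).

\begin{proof}[Proof of Lemma~\ref{lem:one}]
Let $T=1-\frac1r\frac d{dx}$. If $P$ is monic with real roots $\lambda_1\le\dots\le\lambda_\ell$, then $TP$
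is the characteristic polynomial of $\diag(\lambda)+\frac1r\one\one\T$. So $TP$ is real-rooted, and its
smallest root is at most $\lambda_2$ when $\ell\ge2$. Call a real-rooted polynomial \emph{good} if all its
roots exceed $\mu$.

\emph{Step 1: $T^r\chi_0$ is good.} Let $Q_j=T^rx^j$. Differentiating the generating function
$\sum_jQ_jz^j/j!=(1-z/r)^re^{xz}$ in $z$ gives $Q_0=1$, $Q_1=x-1$ and
\[
Q_{j+1}=(x-1+j/r)\,Q_j-(jx/r)\,Q_{j-1}.
\]
Fix $x\le\mu$. We claim that $y_j=-Q_{j+1}(x)/Q_j(x)$ is defined and exceeds $\tau$ for $0\le j\le k$.
First, $y_0=1-x\ge1-\mu>\tau$. If $1\le j\le k$ and $y_{j-1}>\tau$, then $Q_j(x)\neq0$ and
\[
y_j=1-\frac jr-x\Big(1+\frac j{ry_{j-1}}\Big)>1-\gamma-\mu\Big(1+\frac\gamma\tau\Big)=\tau .
\]
This proves the claim. Hence $T^r\big[(x+\tau)x^{\ell-1}\big]=Q_\ell+\tau Q_{\ell-1}$ has no root $x\le\mu$,
and is good.

The polynomial $\chi_0$ arises from $(x+\tau)x^{\ell-1}$ by moving roots to the right, one at a time.
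Such a move replaces $(x-a)g$ by $(x-a)g-tg$, where $t\ge0$ and $g$ is monic and real-rooted. The image
under $T^r$ is real-rooted for every real $t$, so by Lemma~\ref{lem:rankone} its roots do not decrease.
Thus $T^r\chi_0$ is good.

\emph{Step 2: if $T^j\chi_w$ is good and $j\ge1$, then $T^{j-1}\chi_{w+t\e_i}$ is good for some $i$ and
$t>0$ with $c_it\le1/r$.} Put $P=T^{j-1}\chi_w$ and $P_i=T^{j-1}\psi_i$. Since $TP$ is good, $P$ has at
most one root in $(-\infty,\mu]$, counted with multiplicity. The polynomial $P-tP_i=T^{j-1}\chi_{w+t\e_i}$
is real-rooted for all real $t$, and $P_i$ has the same coefficient of $x^{\ell-1}$ as $\psi_i$. By
Lemma~\ref{lem:rankone}, $P-tP_i$ also has at most one root in $(-\infty,\mu]$ when $t\ge0$. It is therefore
good as soon as
\begin{equation}\label{eq:sign}
(-1)^\ell(P-tP_i)(\mu)>0 .
\end{equation}
By~\eqref{eq:sum}, $TP=\sum_i(c_iP-P_i/r)$. As $(-1)^\ell\,TP(\mu)>0$, some $i$ satisfies
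$(-1)^\ell(c_iP-P_i/r)(\mu)>0$. If $c_i>0$, then $t=1/(rc_i)$ satisfies~\eqref{eq:sign}. If $c_i=0$, every
sufficiently large $t$ does.

Start from $w=0$ and apply Step 2 for $j=r,\dots,1$. At the end $\chi_w$ is good and $\sum_ic_iw_i\le1$.
\end{proof}

Each step needs only the coefficients of $\chi_w$ and of $\chi_{w+\e_i}$ for $i\le n$, and a solution of the
linear inequality~\eqref{eq:sign}. For the regression pencil these take polynomial time, as required for
Theorem~\ref{thm:main}(b).

\section{Lower Bounds on Coreset Size}\label{sec:lower}

Let $r_j(k,\omega,\epsilon)$ be the least $r$ such that every problem with rank at most $k$ and $\omega$
responses has a coreset of size $r$ and ratio $1+\epsilon$, in the sense of row $j$ of Table~\ref{tab}. Each
$\rho_j$ increases from $1$ to $\infty$ on $(0,1)$. Define $\gamma_j(\epsilon)$ by
$\rho_j(\gamma_j(\epsilon))=1+\epsilon$.

\begin{theorem}\label{thm:lower}
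For every $\eta\in(0,1)$ there is $c>0$ such that, for $j\in\{1,2,3\}$, all $k,\omega\ge1$ and all $\epsilon>0$,
\[
\min\Big\{(1-\eta)\frac k{\gamma_j(\epsilon)},\ ck^2\Big\}\ \le\ r_j(k,\omega,\epsilon)\ \le\
\Big\lceil\frac k{\gamma_j(\epsilon)}\Big\rceil .
\]
Moreover, $r_j(k,1,\epsilon)\le(k+1)(k+2)/2$.
\end{theorem}

\begin{theorem}\label{thm:lower4}
For all $k\ge1$ and $\epsilon>0$, we have
$k/\epsilon\le\sup_\omega r_4(k,\omega,\epsilon)\le\lceil k/\epsilon+2k\rceil$.
\end{theorem}

Theorem~\ref{thm:lower} follows from the next result, which we prove in Section~\ref{sec:spectral}.

\begin{theorem}\label{thm:spectral}
For every $\eta\in(0,1)$ there is $c_0(\eta)>0$ with the following property. Let $k\le r\le c_0(\eta)k^2$
be positive integers, and let $\sigma=(1-\eta)\sqrt{k/r}$. There are vectors $v_1,\dots,v_n\in\R^k$ with
$\frac1n\sum_iv_iv_i\T=I$ such that every probability vector $w$ with at most $r$ nonzero entries satisfies
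\[
\lmin\Big(\sum_iw_iv_iv_i\T\Big)\le(1-\sigma)^2,\qquad \lmax\Big(\sum_iw_iv_iv_i\T\Big)\ge(1+\sigma)^2 .
\]
\end{theorem}

\subsection{Proofs of Theorems~\ref{thm:lower} and~\ref{thm:lower4}}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The upper bound in the display is Theorem~\ref{thm:main}. For $\omega=1$, the squared errors of the rows are
quadratic polynomials in $k$ linear functions of $X$, so they span a space of dimension at most
$(k+1)(k+2)/2$. Carath\'eodory's theorem for cones gives a coreset of that size with $f_w=f$.

For the lower bound we may take $\omega=1$: any further responses are set to zero, and the corresponding
columns of $X$ are constrained to be zero. All our examples have $B=0$. Let
$c=\min\{c_0(\eta/4)/4,\,\eta/2\}$, and let $r$ be smaller than the claimed bound. If $r<k$, take $A=I_k$
and $\cD=\R^k$. Some coordinate has weight zero, so no finite ratio is achieved.

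Otherwise $k\le r<ck^2$, so $k>2/\eta$. Apply Theorem~\ref{thm:spectral} in dimension $k-1$ with parameter
$\eta/4$. Then
\[
\sigma^2=(1-\eta/4)^2(k-1)/r\ge(1-\eta)k/r>\gamma_j(\epsilon),
\]
so $\rho_j(\sigma^2)>1+\epsilon$. Let $w$ be a coreset of size $r$. The vector $w=0$ fails in each example
below, so we scale $w$ to be a probability vector. Let $\lambda\le(1-\sigma)^2$ and $\Lambda\ge(1+\sigma)^2$
be the extreme eigenvalues of $\sum_iw_iv_iv_i\T$, with orthonormal eigenvectors $y$ and $z$ respectively.

\emph{Rows 1 and 3.} Let $A$ have rows $v_i\T$, so that $f(x)=n\norm x^2$. If $\lambda=0$, then $w$ fails on
$\cD=\R^{k-1}$. So assume $\lambda>0$.

For $j=1$, we have $\Lambda/\lambda\ge\rho_1(\sigma^2)$. Choose $t$ with $1+\epsilon<t^2<\Lambda/\lambda$, and
let $\cD=\{z,ty\}$. The coreset prefers $ty$, and the ratio is $t^2$.

For $j=3$, let $\cD$ be the line $\{ay+bz:a\sqrt\lambda+b\sqrt\Lambda=1\}$. The minimum of $\norm x^2$ on
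$\cD$ is $1/(\lambda+\Lambda)$. The coreset minimizes $\lambda a^2+\Lambda b^2$, and so it picks
$a=1/(2\sqrt\lambda)$ and $b=1/(2\sqrt\Lambda)$. The ratio is
$(\lambda+\Lambda)^2/(4\lambda\Lambda)\ge\rho_3(\sigma^2)>1+\epsilon$.

\emph{Row 2.} Let $A$ have rows $(1,v_i\T)$. Choose $t>0$ with $1+\epsilon<t^2<(1-\sigma)^{-2}$, and let
\[
\cD=\{(1,0)\}\cup\{(0,x):x\in\R^{k-1},\ \norm x=t\}.
\]
This domain does not depend on $w$. We have $f(1,0)=n$, and $f=nt^2$ on the sphere. But $f_w(1,0)=1$ and
$f_w(0,ty)=t^2\lambda<1$. Every minimizer of $f_w$ therefore lies on the sphere, and the ratio is $t^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower4}]
If $r\ge k/\epsilon+2k$, then $(1-\gamma)^2/\gamma\ge r/k-2\ge1/\epsilon$, so $\rho_4(\gamma)\le1+\epsilon$.

The lower bound is due to~\cite{BDM13}; we include a short proof. Take $k$ groups of $m$ rows. The rows of
$A$ in group $j$ equal $\e_j\T$, the response matrix is $B=I_{km}$, and there are no constraints. The optimal
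error is $k(m-1)$. A coreset with a finite ratio keeps $n_j\ge1$ rows of each group $j$. Row $j$ of $\tilde X$
is then a probability vector $x$ supported on these $n_j$ indices, and the error on the group is
$m\norm x^2-2+m\ge m/n_j+m-2$. Since $\sum_j1/n_j\ge k^2/r$, the ratio is at least $(mk/r+m-2)/(m-1)$. If
$r<k/\epsilon$, this exceeds $1+\epsilon$ for large $m$.
\end{proof}

\subsection{An Impossibility Result for Spectral Sparsification}\label{sec:spectral}

For random vectors and one fixed set of $r$ equal weights, Theorem~\ref{thm:spectral} is a consequence of
the Marchenko--Pastur law. The difficulty is that $w$ is chosen after the vectors are seen. We therefore work
with sums of a constant fraction of the eigenvalues. These sums are convex in $w$, so equal weights minimize
their expectation. As in~\cite{GZ}, they also concentrate with failure probability $e^{-\Omega(k^2)}$, which
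allows a union bound over all $w$. The few largest weights need separate treatment.

Let $u_1,\dots,u_n$ be independent and uniform on the sphere of radius $\sqrt k$ in $\R^k$, where $n\ge k\ge3$.
Let $S_j(M)$ be the sum of the $j$ largest eigenvalues of a symmetric matrix $M$. For $w\in\R^n$ define
\[
M(w)=\sum_iw_i(u_iu_i\T-I),\qquad F_j(w)=\Ex\,S_j(M(w)).
\]
For $w\ge0$ with decreasing rearrangement $w^*$, define
\[
K(w)=\sum_{i\le k}w_i^*+\sqrt k\,\Big(\sum_{i>k}(w_i^*)^2\Big)^{1/2}.
\]
Finally, put $s=\sqrt{k/r}\le1$ and $d_\pm=2s\pm s^2$, so that $(1\pm s)^2=1\pm d_\pm$. The following three
lemmas are proved in Appendix~\ref{app:proofs}.

\begin{lemma}\label{lem:conc}
For every $\delta\in(0,1)$ there is $c_1(\delta)>0$ such that, if $n\le c_1(\delta)k^2$, then with probability
at least $3/4$,
\[
|S_j(M(w))-F_j(w)|\le\delta k^{3/2}\norm w\qquad\text{for all }w\in\R^n\text{ and }1\le j\le k .
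\]
\end{lemma}

\begin{lemma}\label{lem:scale}
For $w\ge0$ and $1\le j\le k/2$, we have $F_j(-w)\le\sqrt{jk}\,K(w)$ and $F_j(\pm w)\ge jK(w)/8$.
\end{lemma}

\begin{lemma}\label{lem:edge}
For every $\zeta\in(0,1)$ there are $\beta\in(0,1/10]$ and $k_0$ with the following property. If
$k_0\le k\le r\le n$ and $m=\lfloor\beta k\rfloor$, then every $w\ge0$ with at most $r$ nonzero entries satisfies
$F_m(\pm w)\ge(1-\zeta)\,m\,d_\pm\sum_iw_i$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:spectral}]
\emph{Parameters.} Let $\xi=\eta^2/5$ and $\zeta=\xi/9$. Take $\beta$ from Lemma~\ref{lem:edge}, and set
\[
\alpha=(\zeta\beta/64)^2,\qquad\delta=\zeta\beta\sqrt\alpha/128,\qquad
m=\lfloor\beta k\rfloor,\qquad h=\lceil\alpha k\rceil .
\]
Since $k\ge1/c_0$, a small $c_0$ makes $k$ as large as we need. So we may assume that $k\ge k_0$,
$m\ge\beta k/2$ and $h\le2\alpha k$. Then
\begin{equation}\label{eq:param}
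h\le\sqrt{hk}\le\zeta m/16,\qquad 4\delta k/\sqrt\alpha\le\zeta m/16 .
\end{equation}
Let $n=\lceil C^2r/\xi^2\rceil$, where $C\ge1$ is the constant in fact (A2) of Appendix~\ref{app:back}. For small
$c_0$ we have $n\le c_1(\delta)k^2$. We can therefore fix $u_1,\dots,u_n$ so that the conclusion of
Lemma~\ref{lem:conc} holds and all eigenvalues of $\Sigma=\frac1n\sum_iu_iu_i\T$ lie in $[1-\xi s,1+\xi s]$.

\emph{Removing the largest weights.} Let $w$ be a probability vector with at most $r$ nonzero entries. Let
$\theta$ be the sum of its $h$ largest entries, and let $p$ be obtained from $w$ by setting those entries to
zero. Then
\[
H:=\sum_iw_iu_iu_i\T=J+(1-\theta)I+M(p),
\]
where $J\succeq0$ has rank at most $h$ and trace $k\theta$. Write $K=K(p)$. The entries of $p$ are at most
$\theta/h$, so the squares of its $k$ largest entries sum to at most $\theta K/h$. Hence
\[
\sqrt k\,\norm p\le\sqrt{\theta K/\alpha}+K\le2(\theta+K)/\sqrt\alpha .
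\]
Let $D_\pm=S_m(\pm M(p))-S_h(-M(p))$. By Lemmas~\ref{lem:conc}--\ref{lem:edge} and~\eqref{eq:param},
\begin{align}
D_\pm&\ge F_m(\pm p)-\sqrt{hk}\,K-4\delta k(\theta+K)/\sqrt\alpha
\ \ge\ F_m(\pm p)-\zeta mK/8-\zeta m\theta\notag\\
&\ge(1-\zeta)F_m(\pm p)-\zeta m\theta
\ \ge\ m\big[(1-2\zeta)(1-\theta)d_\pm-\zeta\theta\big].\label{eq:D}
\end{align}

\emph{The smallest eigenvalue.} The $(h+1)$st largest eigenvalue of $-M(p)$ is at least $D_-/(m-h)$. The span
of the top $h+1$ eigenvectors of $-M(p)$ contains a unit vector in the kernel of $J$. Evaluating $H$ on this
vector, and using~\eqref{eq:D} with $1\le m/(m-h)\le2$, gives
\[
\lmin(H)\le(1-\theta)\big(1-(1-2\zeta)d_-\big)+2\zeta\theta\le1-(1-2\zeta)d_-\le(1-s)^2+\xi s .
\]
The middle inequality uses $d_-\le1$, and the last uses $d_-\le2s$.

\emph{The largest eigenvalue.} Let $V$ be spanned by the top $m$ eigenvectors of $M(p)$. Choose a subspace
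$V'$ of dimension $m+h\le k/5$ that contains $V$ and the range of $J$. The compression of $M(p)$ to $V$ has trace
$S_m(M(p))$, and its compression to $V'\cap V^\perp$ has trace at least $-S_h(-M(p))$. Averaging $H$ over $V'$,
and using~\eqref{eq:D} with $1-\zeta\le m/(m+h)\le1$, gives
\[
\lmax(H)\ge1-\theta+\frac{k\theta+D_+}{m+h}\ge(1-\theta)\big(1+(1-3\zeta)d_+\big)+(5-\zeta)\theta .
\]
Since $d_+\le3s\le3$, the right side is at least $1+(1-3\zeta)d_+\ge(1+s)^2-\xi s$.

\emph{Making the vectors isotropic.} Let $v_i=\Sigma^{-1/2}u_i$. Then $\frac1n\sum_iv_iv_i\T=I$, and
$H'=\sum_iw_iv_iv_i\T=\Sigma^{-1/2}H\Sigma^{-1/2}$ satisfies
\[
\lmin(H')\le\frac{(1-s)^2+\xi s}{1-\xi s}\le(1-s)^2+5\xi s,\qquad
\lmax(H')\ge\frac{(1+s)^2-\xi s}{1+\xi s}\ge(1+s)^2-5\xi s .
\]
Now $5\xi s=\eta^2s$. This is at most $(1-\sigma)^2-(1-s)^2=\eta s(2-2s+\eta s)$, and also at most
$(1+s)^2-(1+\sigma)^2=\eta s(2+s+\sigma)$. The theorem follows.
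\end{proof}

\section{Open problems}

Our bounds leave three gaps. In rows 1--3 we do not know the exact constant once the size is of order $k^2$
or larger. In row 4 with many responses, the upper and lower bounds differ by an additive term of about $2k$.
In row 4 with one response the behavior is different: for unconstrained regression the exact ratio is known
for $r\ge3k/2$~\cite{LW}, and the lower bound of~\cite{Zha} is the candidate for smaller $r$. It would also be
useful to attain $\rho_2$ and $\rho_4$ deterministically without first computing $X_{opt}$. Finally,
Theorem~\ref{thm:spectral} uses dense vectors, and does not settle the optimal constant for graph sparsification.

\appendix

\section{Linear Algebra and Probability Background}\label{app:back}

Let $\norm\cdot_*$ be the trace norm. By Ky Fan's principle, $S_j(M)$ is the maximum of $\tr(PM)$ over
orthogonal projections $P$ of rank $j$. So $S_j$ is convex and positively homogeneous,
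$S_j(M)\le\sqrt j\norm M$, and $|S_j(M)-S_j(M')|\le\norm{M-M'}_*$. If $M$ is $k\times k$ with trace zero, the
sequence $j\mapsto S_j(M)$ is concave, vanishes at $0$ and $k$, and has maximum $\norm M_*/2$. It is therefore
nonnegative, and
\begin{equation}\label{eq:kyfan}
S_j(M)\ge\frac j{2k}\norm M_*\qquad\text{for }j\le k/2 .
\end{equation}
We use three standard facts. In the first two, the $u_i$ are as in Section~\ref{sec:spectral}.
\begin{enumerate}
\item[(A1)] If $\phi(u_1,\dots,u_n)$ is $L$-Lipschitz for the metric $(\sum_i\norm{u_i-u_i'}^2)^{1/2}$, then
$\Pr[\,|\phi-\Ex\phi|>t\,]\le2e^{-t^2/(6L^2)}$. This is concentration under a Ricci curvature
bound~\cite{Led}; the product of spheres has Ricci curvature $(k-2)/k\ge1/3$.
\item[(A2)] There is an absolute constant $C\ge1$ such that, for $n\ge k$, with probability at least $3/4$
all eigenvalues of $\frac1n\sum_iu_iu_i\T$ are within $C\sqrt{k/n}$ of one
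\cite[Theorems 3.4.6 and 4.6.1]{Ver}.
\item[(A3)] Let $g_1,\dots,g_r$ be independent standard Gaussian vectors in $\R^k$. Suppose that $k\to\infty$
and $s=\sqrt{k/r}\to s_0\in[0,1]$. Then the empirical eigenvalue distribution of
$\frac1{sr}\sum_i(g_ig_i\T-I)$ converges weakly, in probability, to the law with density
\[
\frac{\sqrt{4-(x-s_0)^2}}{2\pi(1+s_0x)}\qquad\text{on }(s_0-2,\,s_0+2).
\]
This is the Marchenko--Pastur law~\cite{MP} for $s_0>0$, and the theorem of Bai and Yin~\cite{BY} for $s_0=0$.
\end{enumerate}

\section{Proofs of Lemmas~\ref{lem:conc}, \ref{lem:scale} and~\ref{lem:edge}}\label{app:proofs}

Let $Y_i=u_iu_i\T-I$. Then $\tr Y_i=0$, $\Ex Y_i=0$ and $\Ex Y_i^2=(k-1)I$. Consequently
\begin{equation}\label{eq:second}
\Ex\norm{M(w)}^2=k(k-1)\norm w^2,\qquad 0\le F_j(w)\le\sqrt j\,k\norm w .
\end{equation}
The function $F_j$ is convex, positively homogeneous and invariant under permutations of the coordinates. In
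particular, replacing some coordinates of $w$ by their average does not increase $F_j(w)$ or $F_j(-w)$.

\subsection{Proof of Lemma~\ref{lem:conc}}

Fix $j$ and a unit vector $w$. For $u,u'$ on the sphere, $\norm{uu\T-u'(u')\T}_*\le2\sqrt k\norm{u-u'}$. By
Cauchy--Schwarz, $S_j(M(w))$ is thus a $2\sqrt k$-Lipschitz function of $(u_1,\dots,u_n)$. By (A1), it differs
from $F_j(w)$ by more than $\delta k^{3/2}/4$ with probability at most $2e^{-\delta^2k^2/384}$.

Take a $(\delta/8)$-net of the unit sphere of $\R^n$ with at most $(24/\delta)^n$ points. If $k\le n\le c_1k^2$
and $c_1$ is small, then $2k(24/\delta)^ne^{-\delta^2k^2/384}\le1/4$. So, with probability at least $3/4$, the
deviation is at most $\delta k^{3/2}/4$ for all $j$ and all points of the net.

On this event, let $\Lambda$ be the maximum of $S_j(M(w))$ over unit vectors $w$. Subadditivity
and~\eqref{eq:second} give $\Lambda\le\frac54k^{3/2}+\Lambda/8$, so $\Lambda\le2k^{3/2}$. As functions of $w$,
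$S_j(M(w))$ and $F_j(w)$ are therefore Lipschitz with constants $2k^{3/2}$ and $k^{3/2}$. At any unit vector
they differ by at most $(\delta/4+3\delta/8)k^{3/2}$. Homogeneity completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:scale}}

Write $w=w'+w''$, where $w'$ keeps the $k$ largest entries, and let $a$ be the sum of those entries. Since
$-M(w')\preceq aI$, subadditivity and~\eqref{eq:second} give
\[
F_j(-w)\le ja+\sqrt j\,k\norm{w''}\le\sqrt{jk}\,K(w).
\]

For the lower bound, assume $w\neq0$, and let $z$ be obtained from $w$ by replacing each of the $k$ largest
entries by $a/k$. Then $F_j(\pm w)\ge F_j(\pm z)$. Moreover,
\[
k\norm z^2=a^2+k\norm{w''}^2\ge K(w)^2/2,\qquad \max_iz_i^2\le\norm z^2/k .
\]
In the expansion of $\Ex\tr M(z)^4$, a term vanishes unless each of its indices occurs at least twice. We have
$\tr Y_i^4=(k-1)^4+(k-1)\le k^2(k-1)^2$. For $i\ne i'$, we have $\tr(Y_iY_{i'}Y_iY_{i'})\le\tr(Y_i^2Y_{i'}^2)$,
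and the right side has expectation $k(k-1)^2$. Hence
\[
\Ex\tr M(z)^4\le k^2(k-1)^2\sum_iz_i^4+3k(k-1)^2\norm z^4\le4k(k-1)^2\norm z^4 .
\]
H\"older's inequality and~\eqref{eq:second} now give
\[
\Ex\norm{M(z)}_*\ge\frac{(\Ex\tr M(z)^2)^{3/2}}{(\Ex\tr M(z)^4)^{1/2}}
\ge\frac{k\sqrt{k-1}}2\norm z\ge\frac{kK(w)}4 .
\]
The claim follows from~\eqref{eq:kyfan}. \qed

\subsection{Proof of Lemma~\ref{lem:edge}}

Average $w$ over a set of $r$ coordinates that contains its support. By homogeneity, it then suffices to show
that $Z=\frac1{sr}\sum_{i\le r}Y_i$ satisfies
\begin{equation}\label{eq:edge}
\Ex\,S_m(\pm Z)\ge(1-\zeta)(2\pm s)\,m .
\end{equation}
On its support, the density in (A3) is at least $\sqrt{4-(x-s_0)^2}/(8\pi)$. So there is $\beta\in(0,1/10]$,
depending only on $\zeta$, such that for every $s_0\in[0,1]$ the open interval of length $\zeta/2$ at each end
of the support has mass at least $2\beta$.

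Suppose that no $k_0$ works for this $\beta$. Then~\eqref{eq:edge} fails along a sequence of pairs $(k,r)$ with
$k\to\infty$, and we may assume that $s\to s_0\in[0,1]$. Realize the Gaussian vectors of (A3) as $g_i=t_iu_i$,
where $kt_i^2$ is an independent chi-squared variable with $k$ degrees of freedom. Let $Z'$ be the matrix in
(A3). Since $t_i^2$ has mean $1$ and variance $2/k$,
\[
\Ex\norm{Z'-Z}^2=\frac1{s^2r^2}\cdot r\cdot\frac2k\cdot k^2=2 .
\]
By the Hoffman--Wielandt inequality, the mean squared difference between the ordered eigenvalues of $Z$ and
$Z'$ has expectation at most $2/k$. So $Z$ has the same limiting eigenvalue distribution as $Z'$.

With probability tending to one, at least $m$ eigenvalues of $\pm Z$ therefore exceed $2\pm s_0-\zeta/2$. Since
$S_m(\pm Z)$ is always nonnegative and $2\pm s_0\ge1$,
\[
\liminf\frac{\Ex\,S_m(\pm Z)}m\ge2\pm s_0-\frac\zeta2>(1-\zeta)(2\pm s_0).
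\]
This contradicts the failure of~\eqref{eq:edge} along the sequence. \qed

\end{document}
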